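# Extremal posets, simple spectrum, and hook formulas beyond the minuscule case

Claude

*Autonomous unpublished manuscript*

## Abstract

Every extremal weight $w\lambda$ of a simply laced Kac–Moody algebra determines a one-point Nakajima quiver variety. Dinkins, Karpov, and Krylov asked for a combinatorial characterization of the elements $w$, and of the associated heaps, for which the torus acts on the tautological spaces with simple spectrum. We answer this question. In types $A$, $D$, and $E$, and more generally for trees with one branch node, the spectrum is simple exactly when $w\lambda$ can be moved to a weight given by a $\lambda$-minuscule element without using the reflection at the branch node. For an arbitrary simply laced diagram we characterize the heaps by four local axioms, one counting identity, and a condition on ranks. We also prove a colored hook formula for every poset satisfying the axioms and the identity. This extends the simply laced Peterson–Proctor formula to elements that need not be fully commutative, and to products in which roots are repeated.

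## 1 Introduction

Let $\lambda$ be a dominant integral weight of a simply laced Kac–Moody algebra with Weyl group $W$. An element $w\in W$ is *$\lambda$-minuscule*, in the sense of Peterson, if each reflection in a reduced word for $w$ subtracts exactly one simple root as the word is applied to $\lambda$. The heaps of these elements are Proctor's colored $d$-complete posets [Pr1, Ste], which were classified in [Pr2]. We draw them upside down, so that the first reflection applied is at the bottom.

A *reverse plane partition* on a poset $P$ is an order preserving map $\varphi:P\to\mathbb Z_{\ge0}$. If $\kappa$ colors $P$ by nodes of the Dynkin diagram, set
$$G_P(z)=\sum_\varphi z^{\mathrm{wt}(\varphi)},\qquad \mathrm{wt}(\varphi)=\sum_{x\in P}\varphi(x)\,\alpha_{\kappa(x)}.$$
The following formula is the one we extend; see [Pr3, NaOk].

**Theorem 1.1** (Peterson–Proctor). *If $w$ is $\lambda$-minuscule with heap $P$, then $G_P(z)=\prod_\beta(1-z^\beta)^{-1}$, where $\beta$ runs over the positive roots with $(w\lambda,\beta)<0$.*

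For every $w\in W$, the quiver variety [Nak] of the weight $\mu=w\lambda$ is a single point. This point is a graded module $M(\mu)$ over the preprojective algebra. When the diagram is a tree and $\lambda$ is fundamental, the grading records the torus weights on the tautological spaces, up to a shift at each node. The module has *simple spectrum* if no weight is repeated at any node.

Dinkins, Karpov, and Krylov [DKK] express specialized vertex functions as sums over reverse plane partitions on dominant minuscule heaps. They observe that simple spectrum, and with it the description of fixed quasimaps by reverse plane partitions, also occurs for other $w$. Their examples show that the right condition is not dominant minuscule, minuscule, or fully commutative. They leave the characterization of these $w$ and their heaps as an open problem.

We solve this problem for one-point quiver varieties with their full torus. The table lists three classes of weights, each contained in the next.

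| Weights $\mu=w\lambda$ | Posets | Reference |
|---|---|---|
| $w$ is $\lambda$-minuscule | Colored $d$-complete posets | [Pr1, Ste] |
| $M(\mu)$ has simple spectrum | Extremal posets in which color and rank determine an element | Theorem 7.1(b) |
| $M(\mu)$ has a monomial basis | All extremal posets | Theorem 7.1(a) |

Extremal posets are introduced in Definition 2.1. Our main result is Theorem 7.2, which applies to every tree with at most one branch node $j$. It shows that the last two rows then coincide. Moreover, they consist of the weights $uw'\lambda$ with $w'$ a $\lambda$-minuscule element and $u$ in the parabolic subgroup omitting $s_j$. So in finite type the answer can be read from Proctor's classification. Theorem 4.1 extends Theorem 1.1 to the whole third row, for every simply laced diagram.

Several ingredients come from earlier work. Modules built from minuscule heaps appear in [DEKM]. The construction of $M(\mu)$ by reflections is known [BaKa, GLS, SaTi], and we include a short proof for convenience. Local axioms for colored $d$-complete posets, including the axiom NA below, were given by Strayer [Str]. Our proof of the hook formula uses the toggling method of Pak [Pak], which was applied to minuscule posets in [GPT] and to $d$-complete posets in [NVW].

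Products over roots of the kind in Theorem 4.1 occur in the study of vertex functions in [DKL]. Ishikawa and Tagawa [IsTa] used Schur function identities to find hook length posets that are not $d$-complete. We have not determined how their families overlap with ours.

Sections 2 and 3 define and construct the extremal posets, and Section 4 proves the hook formula. These sections use one inequality whose proof is postponed to Section 5, where modules are introduced. Section 6 treats diagrams with one branch node. The characterizations are assembled in Section 7 and illustrated in Section 8.

## 2 Basic combinatorial definitions

Let $\Gamma$ be a finite simple graph. Its nodes are *colors*, and $a\sim b$ indicates adjacency. The associated Kac–Moody algebra has simple roots $\alpha_a$ and simple reflections $s_a$. Its invariant form has $(\alpha_a,\alpha_b)$ equal to $2$ if $a=b$, to $-1$ if $a\sim b$, and to $0$ otherwise.

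Fix a color $o$ and let $\lambda$ be its fundamental weight. Thus $\lambda_a:=(\lambda,\alpha_a)$ is $1$ for $a=o$ and $0$ otherwise. Other dominant weights are reduced to this case in Remark 7.3.

A *firing sequence* for $\mu\in W\lambda$ is a list of colors $a_1,\dots,a_\ell$ such that the weights $\mu_0=\lambda$ and $\mu_k=s_{a_k}\mu_{k-1}$ satisfy $\mu_\ell=\mu$ and
$$(\mu_{k-1},\alpha_{a_k})>0\qquad(1\le k\le \ell).$$
These positive integers are the *values* of the sequence. Firing sequences are the reduced words, read from the right, of the shortest $w$ with $w\lambda=\mu$. We call $\mu$ *$\lambda$-minuscule* if it has a firing sequence whose values are all $1$.

Let $P$ be a finite poset with a coloring $\kappa:P\to\Gamma$, not necessarily surjective. We always assume that $P$ is empty or has a unique minimal element, whose color is $o$. Write $x\to y$ when $y$ covers $x$. A *diamond* consists of elements $x\to y\to z$ and $x\to y'\to z$ with $y\ne y'$ and $\kappa(x)=\kappa(z)$. It has *bottom* $x$, *middles* $y,y'$, and *top* $z$. Consider these axioms.

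> (NA) If $x\to y$, then $\kappa(x)\sim\kappa(y)$.
>
> (DC) The upper covers of any element have distinct colors.
>
> (DE) Every chain $x\to y\to z$ with $\kappa(x)=\kappa(z)$ extends to a diamond.
>
> (DT) If $z$ has more than one lower cover, then its lower covers are precisely the two middles of a diamond with top $z$.

Let $v_a$ be the number of elements of color $a$, and put $v=\sum_a v_a\alpha_a$. The *weight* of $P$ is $\mu=\lambda-v$.

**Definition 2.1.** The poset $P$ is a *mesh poset* if it satisfies NA, DC, DE, and DT. A mesh poset is *extremal* if
$$\sum_{a\in\Gamma}v_a^2-\sum_{\{a,b\}:\,a\sim b}v_av_b=v_o .$$

This identity says $(v,v)=2v_o$, which is equivalent to $(\mu,\mu)=(\lambda,\lambda)$. Elements with equal or adjacent colors are not required to be comparable, in contrast with the $d$-complete case.

**Remark 2.2.** Let $P$ be a mesh poset.

(a) By DT and DC, the lower covers of an element have distinct colors. Hence each element is the top of at most one diamond.

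(b) By DT and induction, all saturated chains from the minimal element to $x$ have the same length. This length is the *rank* $\mathrm{rk}(x)$.

(c) Every order ideal of $P$ is a mesh poset.

**Example 2.3.** Let $\Gamma=D_4$ with central node $o=2$. Take a diamond whose bottom $x$ and top $x'$ have color $2$ and whose middles have colors $3$ and $4$. Add one element of color $1$ covering $x$ and another covering $x'$. This mesh poset has $(v_1,v_2,v_3,v_4)=(2,2,1,1)$, so it is extremal. Its weight is $-\alpha_1$, which is not $\lambda$-minuscule. This weight is one of the examples in [DKK].

## 3 Firing colors in extremal posets

The next lemma is proved in Section 5, by an argument that uses nothing from Sections 3 and 4.

**Lemma 3.1.** *The weight $\mu$ of a mesh poset satisfies $(\mu,\mu)\le(\lambda,\lambda)$.*

Fix a mesh poset $P$ of weight $\mu$ and a color $a$. Let $N_a$ be the set of elements whose colors are adjacent to $a$. For $x$ of color $a$, let $U(x)\subseteq N_a$ be its set of upper covers. Call $y\in N_a$ *free* if it covers no element of color $a$. By Remark 2.2(a), the nonempty sets $U(x)$ and the free singletons partition $N_a$.

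A *claw* of color $a$ is an element $x$ of color $a$ with $|U(x)|\ge3$.

By DE and DT, the set of lower covers of an element of color $a$ has one of three forms:

* it is empty, which happens at most once and only if $a=o$;
* it is a free singleton;
* it is a two-element subset of some $U(x)$.

By DC, these sets are disjoint for different elements of color $a$.

Suppose there is no claw of color $a$. The *sites* for $a$ are the free singletons, the sets $U(x)$ of size two, and the empty set if $a=o$. Each element of color $a$ *occupies* one site, namely its set of lower covers. The remaining sites are *open*.

To *fire* $a$ is to adjoin, for each open site, a new maximal element of color $a$ whose lower covers are the members of that site. The result is a mesh poset. Indeed, NA and DT are immediate. Axiom DC holds because no member of an open site had an upper cover of color $a$. Axiom DE holds because a site that meets $U(x)$ is the two-element set $U(x)$.

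**Lemma 3.2.** *Let $t$ be the number of maximal elements of color $a$ in $P$. If there is a claw of color $a$, then $(\mu,\alpha_a)+t>0$. Otherwise $(\mu,\alpha_a)+t$ is the number of open sites.*

*Proof.* Let $F$ be the number of free elements, and let $x$ run over the nonmaximal elements of color $a$. Since $(\mu,\alpha_a)=\lambda_a+|N_a|-2v_a$, we have
$$(\mu,\alpha_a)+t+v_a=\lambda_a+F+\sum_x\bigl(|U(x)|-1\bigr).\tag{1}$$
If there is no claw, the right side counts the sites, and $v_a$ of them are occupied. In general, the description of lower covers above gives
$$v_a\le\lambda_a+F+\sum_x\bigl\lfloor |U(x)|/2\bigr\rfloor.\tag{2}$$
For $k\ge1$ we have $\lfloor k/2\rfloor\le k-1$, with strict inequality when $k\ge3$. This proves the first assertion. ∎

**Proposition 3.3.** *Let $P$ be extremal of weight $\mu$, and set $c=(\mu,\alpha_a)$.*

*(a) The number of maximal elements of color $a$ is $\max(0,-c)$.*

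*(b) If $c>0$ and there is no claw of color $a$, then firing $a$ adds $c$ elements and gives an extremal poset of weight $s_a\mu$.*

*(c) If $c<0$, then deleting the maximal elements of color $a$ gives an extremal poset $P'$ of weight $s_a\mu$. It has no claw of color $a$, and firing $a$ in $P'$ recovers $P$.*

*Proof.* Deleting the $t$ maximal elements of color $a$ leaves a mesh poset of weight $\mu+t\alpha_a$. Lemma 3.1 gives $t(c+t)\le0$, and Lemma 3.2 gives $c+t\ge0$. Together these prove (a). Part (b) follows from (a) and Lemma 3.2.

In (c) we have $c+t=0$. By Lemma 3.2, the poset $P$ has neither a claw of color $a$ nor an open site. The deletion leaves the sites unchanged and opens exactly those that the deleted elements occupied. ∎

**Definition 3.4.** A firing sequence is *claw-free* if its colors can be fired in order, starting from the empty poset, without ever meeting a claw of the color about to be fired.

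**Theorem 3.5.** *The weight of every extremal poset lies in $W\lambda$. For $\mu\in W\lambda$ the following are equivalent.*

*(a) Some firing sequence for $\mu$ is claw-free.*

*(b) Every firing sequence for $\mu$ is claw-free.*

*(c) There is an extremal poset of weight $\mu$.*

*In this case the extremal poset is unique up to isomorphism, and every firing sequence for $\mu$ produces it.*

*Proof.* A nonempty extremal poset has $(\mu,v)=v_o-(v,v)=-v_o<0$. So $(\mu,\alpha_a)<0$ for some $a$. Proposition 3.3(c) and induction then show $\mu\in W\lambda$.

Clearly (b) implies (a), and (a) implies (c) by Proposition 3.3(b).

Let $P$ be as in (c) and take any firing sequence for $\mu$. If the sequence is empty, then so is $P$. Otherwise its last color $a$ has $(\mu,\alpha_a)<0$. By Proposition 3.3(c), we obtain $P$ by firing $a$ in an extremal poset of weight $s_a\mu$ with no claw of color $a$. By induction on its length, the sequence is claw-free and produces $P$. ∎

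We call such a weight $\mu$ *claw-free* and denote its extremal poset by $P(\mu)$.

**Lemma 3.6.** *A weight $\mu\in W\lambda$ is $\lambda$-minuscule if and only if it is claw-free and any two elements of $P(\mu)$ with equal colors are comparable.*

*Proof.* The elements added by one firing are pairwise incomparable. So comparability forces every value to be $1$.

Conversely, take a firing sequence whose values are all $1$. Computing the values shows two things:

* the first occurrence of a color $a$ is preceded by exactly $1-\lambda_a$ letters adjacent to $a$;
* consecutive occurrences of $a$ are separated by exactly two such letters.

Let $P$ be the heap of the sequence. Its elements are the positions, and its order is generated by declaring an earlier position smaller than a later one when their colors are equal or adjacent. Then $P$ has a unique minimal element, of color $o$, and satisfies NA and DC.

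Let $z$ have color $a$. If $z$ is the first element of that color, it has at most one lower cover and there is nothing to check for DE or DT. Otherwise let $x$ be the previous element of color $a$, and let $y,y'$ be the two elements of $N_a$ between them. Every lower cover of $z$ is $y$ or $y'$, and so is every upper cover of $x$ lying below $z$.

If $y$ and $y'$ are incomparable, then $x,y,y',z$ form a diamond. If $y<y'$, then $z$ covers only $y'$, and $y'$ covers no element of color $a$. Thus DE and DT hold. Since $P$ has weight $\mu$, it is $P(\mu)$. ∎

## 4 The hook formula

**Theorem 4.1.** *Let $P$ be an extremal poset of weight $\mu$. Then*
$$G_P(z)=\prod_{\beta>0,\ (\mu,\beta)<0}\bigl(1-z^{\beta}\bigr)^{(\mu,\beta)},$$
*where $\beta$ runs over positive roots. Counted with multiplicity, there are $|P|$ factors.*

*Proof.* Let $\mathcal H(\mu)$ be the multiset containing each positive root $\beta$ with multiplicity $\max(0,-(\mu,\beta))$. We induct on $|P|$. If $P$ is empty, then so is $\mathcal H(\mu)$.

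Otherwise $P$ is obtained from an extremal poset $P'$ of weight $\mu'=s_a\mu$ by firing some color $a$. This adds $c=(\mu',\alpha_a)>0$ elements. Since $s_a$ permutes the positive roots other than $\alpha_a$, the multiset $\mathcal H(\mu)$ consists of $s_a\mathcal H(\mu')$ and $c$ copies of $\alpha_a$.

It therefore suffices to find a bijection $\varphi\mapsto(\varphi';n_1,\dots,n_c)$ such that
$$\mathrm{wt}(\varphi)=s_a\,\mathrm{wt}(\varphi')+(n_1+\dots+n_c)\alpha_a.\tag{3}$$
Here $\varphi$ and $\varphi'$ are reverse plane partitions on $P$ and $P'$, and the $n_i$ are nonnegative integers.

Let $\varphi'$ agree with $\varphi$ on elements whose color is not $a$. For $x$ of color $a$, let $\mathrm{lo}(x)$ be the largest value of $\varphi$ on its lower covers, or $0$ if it has none. If $x\in P'$, then $U(x)$ is nonempty by Proposition 3.3(a). Let $\mathrm{hi}(x)$ be the smallest value on $U(x)$, and put
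$$\varphi'(x)=\mathrm{lo}(x)+\mathrm{hi}(x)-\varphi(x).$$
For the new elements $z_1,\dots,z_c$, put $n_i=\varphi(z_i)-\mathrm{lo}(z_i)$. By NA, the numbers $\mathrm{lo}(x)$ and $\mathrm{hi}(x)$ depend only on values that were not changed. So this map is a bijection.

Every site for $a$ is occupied in $P$. We claim that
$$\sum_{x\in P,\ \kappa(x)=a}\mathrm{lo}(x)+\sum_{x\in P',\ \kappa(x)=a}\mathrm{hi}(x)=\sum_{y\in N_a}\varphi(y).$$
A free element contributes its value to the first sum. A set $U(x)$ of size one contributes its value to the second. A set $U(x)$ of size two contributes its maximum to the first and its minimum to the second. These blocks partition $N_a$, so the claim holds.

It follows that
$$\sum_{x\in P,\ \kappa(x)=a}\varphi(x)=\sum_{y\in N_a}\varphi'(y)-\sum_{x\in P',\ \kappa(x)=a}\varphi'(x)+\sum_i n_i.$$
This is the $\alpha_a$-coordinate of (3). The other coordinates agree by construction. ∎

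Set every $z^{\alpha_a}$ equal to $q$. As $q\to1$, the series $(1-q)^{|P|}G_P$ tends to the number of linear extensions of $P$ divided by $|P|!$; see [Sta, §3.15]. This gives the following consequence.

**Corollary 4.2.** *An extremal poset $P$ of weight $\mu$ has $|P|!\big/\prod_{\beta\in\mathcal H(\mu)}\mathrm{ht}(\beta)$ linear extensions.*

In Example 2.3 the heights are $1,1,2,3,3,4$, and there are $720/72=10$ linear extensions.

## 5 Framed modules and the proof of Lemma 3.1

Choose signs $\varepsilon(a,b)=-\varepsilon(b,a)$ for $a\sim b$. A module over the preprojective algebra is a finite dimensional complex space $M=\bigoplus_aM_a$ with maps $B_{ba}:M_a\to M_b$ for $a\sim b$, subject to
$$\sum_{b\sim a}\varepsilon(a,b)B_{ab}B_{ba}=0\qquad(a\in\Gamma).\tag{4}$$
A *framed module* is a nilpotent module with a linear form $\xi$ on $M_o$, extended by zero to $M$, such that no nonzero vector is killed by $\xi$ and all the maps $B_{ba}$. Its *weight* is $\lambda-v$, where $v=\sum_a(\dim M_a)\alpha_a$.

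We use Crawley-Boevey's formula [CB, Lem. 1]. For a module $M$ with dimension vector $v$, it states that
$$\dim\mathrm{Ext}^1(M,M)=2\dim\mathrm{End}(M)-(v,v).$$

**Lemma 5.1.** *The weight $\mu$ of a framed module satisfies $(\mu,\mu)\le(\lambda,\lambda)$.*

*Proof.* By nilpotence, every nonzero submodule contains a nonzero vector killed by all the $B_{ba}$. So $\xi$ vanishes on no nonzero submodule. Hence $g\mapsto\xi\circ g$ embeds $\mathrm{End}(M)$ in $M_o^*$. Crawley-Boevey's formula now gives $(v,v)\le2\dim M_o=2(\lambda,v)$. ∎

*Proof of Lemma 3.1.* Given a mesh poset $P$, let $(M_P)_a$ have the elements of color $a$ as a basis. Let $B_{ba}$ send an element to plus or minus its lower cover of color $b$, and to $0$ if there is none.

By DE, each term of (4) kills $z$ unless $z$ is the top of a diamond. In that case exactly two terms are nonzero, and each is plus or minus the bottom of the diamond. Choose the signs in order of increasing rank so that these two terms cancel.

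By DC, the common kernel of the maps $B_{ba}$ is spanned by the minimal element. Taking $\xi$ to be its coordinate makes $M_P$ a framed module with the same weight as $P$. Now apply Lemma 5.1. ∎

**Proposition 5.2.** *For each $\mu\in W\lambda$ there is a framed module $M(\mu)$ of weight $\mu$, unique up to isomorphism. It has a grading in which each $B_{ba}$ has degree $-1$ and $\xi$ is supported in degree $0$. Along a firing sequence, each $M(\mu_{k-1})$ is a graded submodule of $M(\mu_k)$.*

*Proof.* Let $M$ be a framed module of weight $\mu\in W\lambda$. Put $c=(\mu,\alpha_a)$ and $E_a=\mathbb C^{\lambda_a}\oplus\bigoplus_{b\sim a}M_b$. By (4) there is a complex
$$M_a\xrightarrow{\ \mathrm{out}\ }E_a\xrightarrow{\ \mathrm{in}\ }M_a,$$
where $\mathrm{out}=(\xi,(B_{ba})_b)$ is injective and $\mathrm{in}=\sum_b\varepsilon(a,b)B_{ab}$. Let $t$ be the codimension of the image of $\mathrm{in}$. Then
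$$\dim\ker(\mathrm{in})-\dim M_a=c+t\ge0.$$
Replacing $M_a$ by the image of $\mathrm{in}$ gives a framed submodule $M'$ of weight $\mu+t\alpha_a$. Lemma 5.1 gives $t(c+t)\le 0$. Hence $t=\max(0,-c)$.

Suppose $c>0$. Enlarge $M_a$ to $\ker(\mathrm{in})$ using the embedding $\mathrm{out}$. Keep the maps entering $a$, and use the projections from $E_a$ for the maps leaving $a$ and for $\xi$ when $a=o$. This is a framed module of weight $s_a\mu$. If $M$ is graded, place $\mathbb C^{\lambda_a}$ in degree $0$ of $E_a$, and place the degree $k$ part of $M_b$ in degree $k+1$. Then the enlargement is graded. Starting from $M(\lambda)=0$ proves existence.

Suppose $c<0$. Then $\mathrm{out}$ is an isomorphism onto $\ker(\mathrm{in})$. So $M$ is the enlargement of $M'$, which has weight $s_a\mu$. Uniqueness follows by induction. ∎

The vectors of degree at most $k$ are exactly those killed by all products of $k+1$ maps $B_{ba}$. So the dimensions of the graded pieces $M(\mu)_{a,k}$ depend only on $\mu$.

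The module $M(\mu)$ is the point of the quiver variety mentioned in the Introduction. It has *simple spectrum at $a$* if $\dim M(\mu)_{a,k}\le1$ for all $k$. It has *simple spectrum* if this holds at every color.

**Lemma 5.3.** *If $\mu$ is claw-free, then $M(\mu)\cong M_{P(\mu)}$, graded by rank. If $\mu$ is not claw-free, then there are a color $a$ with at least three neighbors and an integer $k$ such that $M(\mu)_{a,k}\ne0$ and $\dim M(\mu)_{a,k+2}\ge2$.*

*Proof.* The first statement follows from uniqueness in Proposition 5.2.

For the second, follow a firing sequence until the color $a$ about to be fired first has a claw $x$. Put $k=\mathrm{rk}(x)$. The current module is that of the current poset. The set $U(x)$ spans a subspace of $E_a$ of dimension at least $3$ in degree $k+2$, and $\mathrm{in}$ maps this subspace into $\mathbb Cx$. So $\ker(\mathrm{in})$ has dimension at least $2$ in degree $k+2$. The enlarged module contains $x$ and is a graded submodule of $M(\mu)$. ∎

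A *monomial basis* of a module is a union of bases of the spaces $M_a$ in which every matrix $B_{ba}$ has at most one nonzero entry in each row and each column. The *support* of a basis vector $z\in M_a$ is the set of basis vectors occurring in the vectors $B_{ba}z$.

**Lemma 5.4.** *If $M(\mu)$ has a monomial basis, then $\mu$ is claw-free.*

*Proof.* We prove by induction the stronger statement that the basis can be identified with $P(\mu)$ so that supports are sets of lower covers. This is trivial for $\mu=\lambda$.

Otherwise choose $a$ with $(\mu,\alpha_a)<0$. The submodule $M'=M(s_a\mu)$ in the proof of Proposition 5.2 is spanned by basis vectors. By induction these form $P'=P(s_a\mu)$, which has no maximal element of color $a$. Equation (1) for $P'$ gives
$$\dim M(\mu)_a=\lambda_a+F+\sum_x\bigl(|U(x)|-1\bigr).$$

The basis vectors of $M(\mu)_a$ have disjoint supports, and at most $\lambda_a$ of these supports are empty. By (4), no support meets a set $U(x)$ in exactly one element. So $\dim M(\mu)_a$ is at most the right side of (2) for $P'$. Comparing the two expressions shows that $P'$ has no claw of color $a$.

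Each nonempty support is therefore a union of sites. Equality in the count forces the supports to be exactly the sites. So the basis is obtained from $P'$ by firing $a$. ∎

## 6 Diagrams with one branch node

In this section $\Gamma$ is a tree with a node $j$ such that every other node has at most two neighbors. Let $d(a)$ be the distance from $a$ to $j$. Each color $a\ne j$ has one *inward* neighbor, which is closer to $j$, and at most one *outward* neighbor. All neighbors of $j$ are outward. We call an upper or lower cover of an element inward or outward according to its color.

Let $P$ be a nonempty extremal poset. Start at its minimal element and pass to an inward upper cover for as long as one exists. By DC there is never a choice. The resulting chain is the *spine* of $P$.

Define the *level* of an element $y$ by
$$n(y)=\tfrac12\bigl(\mathrm{rk}(y)-d(o)-d(\kappa(y))\bigr).$$
Passing to an outward upper cover preserves the level. Passing to an inward upper cover raises it by $1$.

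**Lemma 6.1.**

*(a) Let $y$ be an element off the spine. If $\kappa(y)\ne j$, then $y$ has an inward lower cover. If $\kappa(y)=j$, then $y$ is the top of a diamond.*

*(b) The elements of color $j$, if any, form a chain $x_0<x_1<\cdots$. Here $x_0$ ends the spine, and $x_{k+1}$ is the top of a diamond with bottom $x_k$.*

*(c) No two elements of $P$ have both the same color and the same rank.*

*Proof.* (a) We induct on rank. If $y$ has two lower covers, it is the top of a diamond. Its lower covers have distinct colors, so one is inward when $\kappa(y)\neq j$.

It remains to rule out the case in which $y$ has a single lower cover $y^-$ and this cover is outward. By DE, the element $y^-$ then covers nothing of color $\kappa(y)$. So $y^-$ has no inward lower cover, and by induction it lies on the spine. But then its inward upper cover $y$ also lies on the spine, a contradiction.

(b) Build $P$ from a firing sequence. Every diamond whose top has color $j$ is complete after the last firing of $j$. Just before that firing, each element of color $j$ had at most two upper covers. By DC, each element of color $j$ is therefore the bottom of at most one diamond. By (a), each one off the spine is the top of a diamond. This proves (b).

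(c) The spine together with the elements $x_k$ forms a chain, which we call the *trunk*. Consecutive trunk elements have consecutive levels.

Starting from any $y$, use (a) to descend through inward lower covers until a trunk element $t$ is reached. Then $n(t)=n(y)$, so the color and rank of $y$ determine $t$. The colors on the chain from $t$ up to $y$ follow the unique path in $\Gamma$ from $\kappa(t)$ to $\kappa(y)$. By DC, they determine $y$. ∎

**Lemma 6.2.** *If every maximal element of $P$ has color $j$, then any two elements of $P$ with equal colors are comparable.*

*Proof.* We first show, by downward induction on rank, that every $y$ with $\kappa(y)\ne j$ has an inward upper cover. Such a $y$ is not maximal, so it has an upper cover $y^+$. Suppose $y^+$ is outward. By induction it has an inward upper cover $z$, and $\kappa(z)=\kappa(y)$. By DE, the chain $y\to y^+\to z$ extends to a diamond. By DC, its other middle is an inward upper cover of $y$.

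Now we show that each color class $\kappa^{-1}(a)$ is a chain, by induction on $d(a)$. The case $a=j$ is Lemma 6.1(b).

Let $y\neq y'$ have color $a\ne j$. By Lemma 6.1(c) we may assume $n(y)<n(y')$. A spine element of color $a$ has rank equal to the distance from $o$ to $a$, which is the least possible rank for that color. So $y'$ is off the spine, and it has an inward lower cover $u'$.

Let $u$ be an inward upper cover of $y$. Then $u$ and $u'$ have the same color, and
$$n(u)=n(y)+1\le n(y')=n(u').$$
By induction they are comparable, so $u\le u'$. Hence $y<y'$. ∎

## 7 Main results

We first describe the heaps for an arbitrary diagram.

**Theorem 7.1.** *Let $\Gamma$ be any finite simple graph, and let $\mu\in W\lambda$.*

*(a) The module $M(\mu)$ has a monomial basis if and only if $\mu$ is claw-free. The map $\mu\mapsto P(\mu)$ is a bijection from these weights to the isomorphism classes of extremal posets.*

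*(b) This map restricts to a bijection from the weights for which $M(\mu)$ has simple spectrum to the extremal posets in which no two elements have the same color and rank.*

*Proof.* Part (a) combines Theorem 3.5 with Lemmas 5.3 and 5.4. By Lemma 5.3, simple spectrum implies that $\mu$ is claw-free. In that case $\dim M(\mu)_{a,k}$ counts the elements of $P(\mu)$ with color $a$ and rank $k$. This proves (b). ∎

Now let $\Gamma$ and $j$ be as in Section 6. Let $L$ be the subgroup of $W$ generated by the reflections $s_a$ with $a\ne j$. It is a product of symmetric groups. For $\mu\in W\lambda$, let $\mu^+$ be the unique weight in $L\mu$ such that $(\mu^+,\alpha_a)\ge0$ for all $a\ne j$.

**Theorem 7.2.** *Let $\Gamma$ be a tree in which every node other than $j$ has at most two neighbors. For $\mu\in W\lambda$ the following are equivalent.*

*(a) The module $M(\mu)$ has simple spectrum.*

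*(b) The module $M(\mu)$ has simple spectrum at $j$.*

*(c) The weight $\mu$ is claw-free.*

*(d) The weight $\mu^+$ is $\lambda$-minuscule.*

*(e) We have $\mu=uw'\lambda$ for some $u\in L$ and some $\lambda$-minuscule element $w'$.*

*Proof.* Clearly (a) implies (b). Since only $j$ can have three or more neighbors, Lemma 5.3 shows that (b) implies (c). Lemma 6.1(c) and Theorem 7.1(b) show that (c) implies (a).

By DC, there is never a claw of color $a\ne j$. So Proposition 3.3 and Theorem 3.5 show that the set of claw-free weights is stable under $L$. By Lemma 3.6, it follows that (e) implies (c).

Assume (c). Then $\mu^+$ is claw-free. By Proposition 3.3(a), every maximal element of $P(\mu^+)$ has color $j$. Lemmas 6.2 and 3.6 now give (d). Finally, (d) implies (e) by the definition of $\mu^+$. ∎

**Remark 7.3.** Let $\Lambda=\sum_am_a\omega_a$ be any dominant integral weight. The point of the quiver variety for $w\Lambda$ is $\bigoplus_aM(w\omega_a)^{\oplus m_a}$, since this stable framed representation has the required dimension vector. The framing torus acts on the summands by distinct characters. So the spectrum is simple exactly when it is simple for each $w\omega_a$ with $m_a>0$. Theorem 4.1 then holds with $\mu=w\Lambda$ for the corresponding disjoint union of posets, because both sides are multiplicative.

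## 8 Implications in finite type

Theorem 7.2 applies to every connected diagram of type $A$, $D$, or $E$. In type $A$ there are no claws, so the spectrum is always simple. The same is true for the spin weights in type $D$, since all firing values there are $1$. The other fundamental weights of type $D$ admit a numerical test.

Use the standard coordinates for $D_n$ with $n\ge4$. The branch node is $j=n-2$, and $\omega_k=e_1+\dots+e_k$ for $k\le n-2$.

**Corollary 8.1.** *Let $\lambda=\omega_k$ in type $D_n$ with $k\le n-2$. For $\mu=\sum_i m_ie_i\in W\lambda$, the module $M(\mu)$ has simple spectrum if and only if $m_1+\dots+m_{n-2}\ge k-2$.*

*Proof.* The inequality says that $v_j\le2$. If it holds, then $\mu$ is claw-free by Lemma 5.3, and Theorem 7.2 applies.

Suppose instead that $\mu$ is claw-free and $v_j\ge3$. Passing to $\mu^+$ does not change $v_j$, so we may assume that $\mu$ is $\lambda$-minuscule. The diamond with bottom $x_1$ and top $x_2$ has a middle $y$ whose color $b$ is one of the leaves $n-1$ or $n$. Note that $b\ne o$.

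The elements of color $j$ below $y$ are exactly $x_0$ and $x_1$. By the two conditions in the proof of Lemma 3.6, the first element of color $b$ lies above one element of color $j$, and each later one lies above two more. So the number below $y$ must be odd, a contradiction. ∎

**Example 8.2.** In $D_5$ with $\lambda=\omega_2$, the firing sequence $2,3,4,5,3,2,1,2$ leads to $\mu=-e_1+e_3$. It contains the braid $2,1,2$, so the Weyl group element is not fully commutative. Corollary 8.1 shows that the spectrum is nevertheless simple. The poset $P(\mu)$ has nine elements, and the heights in Corollary 4.2 are $1,1,2,2,3,4,4,5,7$. So it has $9!/6720=54$ linear extensions.

**Example 8.3.** In $D_4$ with $\lambda=\omega_2$, the weight $\mu=-\alpha_2$ is not claw-free. With $z_a=z^{\alpha_a}$, its product over roots is
$$\frac1{(1-z_2)^2(1-z_1z_2)(1-z_2z_3)(1-z_2z_4)(1-z_1z_2^2z_3z_4)}.$$
This is not $G_Q(z)$ for any finite colored poset $Q$. The linear terms would force $Q$ to have exactly two maximal elements, both of color $2$. The quadratic terms would give a two-element filter of weight $z_2z_a$ for each leaf $a$. Two of these three filters would share a maximal element. Their union would contribute a monomial $z_2z_az_b$ that does not occur in the product.

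**Remark 8.4.** Example 8.3 shows that Theorem 4.1 cannot be extended to all extremal weights. We have not proved that every weight that is not claw-free fails in this strong sense, with no axioms imposed on $Q$. Also, the closed criteria (d) and (e) of Theorem 7.2 are proved only for trees with at most one branch node. For other diagrams, the characterization is Theorem 7.1, and it can be tested on any single firing sequence.

## References

[BaKa] P. Baumann and J. Kamnitzer, Preprojective algebras and MV polytopes, *Represent. Theory* 16 (2012).

[CB] W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, *Amer. J. Math.* 122 (2000).

[DEKM] A. Dranowski, B. Elek, J. Kamnitzer, and C. Morton-Ferguson, Heaps, crystals, and preprojective algebra modules, *Selecta Math.* 30 (2024).

[DKK] H. Dinkins, I. Karpov, and V. Krylov, The quantum Hikita conjecture via quasimaps, arXiv:2608.16746.

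[DKL] H. Dinkins, V. Krylov, and R. Lance, Slant sums of quiver gauge theories, preprint (2025).

[GLS] C. Geiss, B. Leclerc, and J. Schröer, Kac–Moody groups and cluster algebras, *Adv. Math.* 228 (2011).

[GPT] A. Garver, R. Patrias, and H. Thomas, Minuscule reverse plane partitions via quiver representations, *Selecta Math.* 29 (2023).

[IsTa] M. Ishikawa and H. Tagawa, Schur function identities and hook length posets, *Proceedings of FPSAC* (2007).

[Nak] H. Nakajima, Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras, *Duke Math. J.* 76 (1994).

[NaOk] H. Naruse and S. Okada, Skew hook formula for $d$-complete posets via equivariant $K$-theory, *Algebr. Comb.* 2 (2019).

[NVW] S. Nguyen, J. Vulakh, and D. Woodruff, A generalization of RSK to $d$-complete posets, preprint (2025).

[Pak] I. Pak, Hook length formula and geometric combinatorics, *Sém. Lothar. Combin.* 46 (2001).

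[Pr1] R. A. Proctor, Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets, *J. Algebra* 213 (1999).

[Pr2] R. A. Proctor, Dynkin diagram classification of $\lambda$-minuscule Bruhat lattices and of $d$-complete posets, *J. Algebraic Combin.* 9 (1999).

[Pr3] R. A. Proctor, $d$-Complete posets generalize Young diagrams for the hook product formula: partial presentation of proof, *RIMS Kôkyûroku* 1913 (2014).

[SaTi] A. Savage and P. Tingley, Quiver Grassmannians, quiver varieties and the preprojective algebra, *Pacific J. Math.* 251 (2011).

[Sta] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.

[Ste] J. R. Stembridge, Minuscule elements of Weyl groups, *J. Algebra* 235 (2001).

[Str] M. C. Strayer, Unified characterizations of minuscule Kac–Moody representations built from colored posets, *Electron. J. Combin.* 27 (2020).
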